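\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\eqd}{\stackrel{D}{=}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bfd}{{\bf d}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bft}{{\bf t}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfy}{{\bf y}}
\newcommand{\bfN}{{\bf N}}
\newcommand{\bfX}{{\bf X}}
\newcommand{\bfZ}{{\bf Z}}
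\newcommand{\bfnull}{{\bf 0}}
\newcommand{\eins}{{\bf 1}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\bftheta}{\boldsymbol{\theta}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\tr}{\diamond}
\newcommand{\umin}{u_{\min}}
\newcommand{\skal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Self-decomposability Criteria for Weak Variance Generalised Gamma Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchmann, Lu and Madan showed that a Brownian motion weakly subordinated by a Thorin subordinator is self-decomposable when it has no drift, and that in two or more dimensions a drift destroys this property under nondegeneracy and moment conditions. We give a short proof of both results in full. The uniform positivity behind the second result, originally obtained from determinant calculations, the maximum principle and compactness, is read off from one matrix identity and Schur's product theorem. The same estimates reduce the moment condition to a plain moment of order $1/2$, and this order cannot be lowered.
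\end{abstract}

\section{Introduction}\label{secintro}
A random vector $\bfX$ is \emph{self-decomposable} ($SD$) if each contraction $c\bfX$, $0<c<1$, can be completed to $\bfX$ in law by an independent summand:
\begin{equation}\label{sd}
\bfX\;\eqd\;c\bfX+\bfZ_c\,.
\end{equation}
These laws are the equilibria of Ornstein-Uhlenbeck processes with L\'evy noise~\cite[Section~17]{Sa99}, so it matters to a modeller which of the standard families are $SD$. Thorin's generalised gamma convolutions~\cite{Th77} are, and one may ask whether the property survives when they serve as the clock of a Brownian motion.

On the line, Halgreen~\cite{Ha79} showed that it does. In higher dimensions the answer depends on the drift. For a univariate clock, Grigelionis~\cite{Gr07} proved self-decomposability in the driftless case, and disproved it for a nonzero drift and an invertible covariance under a moment condition on the Thorin measure; see~\cite{Ta89,SS10} for related results. The driftless case of a multivariate clock acting on independent Brownian components is covered by Barndorff-Nielsen, Pedersen and Sato~\cite{BPS01}.

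Buchmann, Lu and Madan~\cite{BLM19} placed both constructions in the class $WVGG^n$ of weak variance generalised gamma convolutions, which allows a multivariate clock together with correlated Brownian components. In~\cite{BLM20} they extended the positive and the negative result to this class. The negative result is the hard one. Following Grigelionis, they show that the radial part of the L\'evy density increases near the origin. This requires uniform control of expressions in the inverse of the matrix $((u_k\wedge u_l)\Sigma_{kl})$ as $\bfu$ ranges over $(0,\infty)^n$. Their proof uses four lemmas on patterned matrices, the maximum principle for harmonic functions, inductions on the dimension and a limiting argument at the boundary of the orthant, and refers to~\cite{Lu18} for two of the bounds.

Here we prove the two main theorems of~\cite{BLM20}, with all their intermediate implications, without that machinery. Schur's product theorem traps the matrix between two multiples of $\diag(\bfu)$, which settles the estimates of size. The same inequality applied to $(u_1^2,\dots,u_n^2)$, through the identity~\eqref{key} below, settles the positivity with explicit constants. Elementary real-variable bounds then take the place of the holomorphic extension and the Bessel asymptotics in~\cite{BLM20}. As a by-product, an unbounded angular weight disappears from their moment condition, and their integrability condition can be characterised for every Thorin measure.

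The plan of differentiating the radial density at the origin is that of~\cite{Gr07,BLM20}. The idea of symmetrising the matrix $W$ in Subsection~\ref{subsecmatrix}, and that of approximating by finitely supported Thorin measures in the driftless case, are taken from~\cite{BLM20}. The positivity of matrices of minima is classical (see~\cite{Bh11}). No result of~\cite{BLM20} is used in the proofs.

Section~\ref{secnot} sets up the notation and states two preliminary theorems. The main results are in Section~\ref{secmain}, followed by examples in Section~\ref{secex}. The proofs are collected in Section~\ref{secproofs}.

\section{Notation and Preliminary Results}\label{secnot}
\noindent{\bf Notation.}~We keep close to the notation of~\cite{BLM20}. Vectors are rows and a prime denotes transposition. For a matrix $\Theta$, we write $|\Theta|$ for its determinant, $\skal\bfx\bfy_\Theta:=\bfx\Theta\bfy'$ and $\|\bfx\|_\Theta^2:=\skal\bfx\bfx_\Theta$, omitting the subscript if $\Theta$ is the identity matrix $I$. The unit sphere of $\RR^n$ is $\Sph$, with surface measure $\rmd\bfs$. The subscript $*$ removes the origin from a set, and the subscript $**$ removes all points with a zero coordinate. The normal law is $\cN(\bfmu,\Sigma)$. For $\bfu\in[0,\infty)^n$, put $\prod\bfu:=u_1\cdots u_n$, $\umin:=\min_ku_k$ and
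\[
\bfu\tr\bfmu:=(u_1\mu_1,\dots,u_n\mu_n)\,,\qquad
\bfu\tr\Sigma:=\big((u_k\wedge u_l)\Sigma_{kl}\big)_{1\le k,l\le n}\,.
\]
For functions of $\bfu$, $f\lesssim g$ means $f\le Cg$ with a constant $C$ that does not depend on $\bfu$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\medskip\noindent{\bf Matrix analysis.}~For symmetric matrices, $P\preceq Q$ means that $Q-P$ is nonnegative definite. We use two textbook facts~\cite[Theorem~7.5.3 and Corollary~7.7.4]{HJ13}. The entrywise product of nonnegative definite matrices is nonnegative definite (Schur's product theorem). If $P$ is positive definite and $P\preceq Q$, then $|P|\le|Q|$ and $Q^{-1}\preceq P^{-1}$.

Since $(u_k\wedge u_l)$ is the Gram matrix of the functions $\eins_{[0,u_k]}$ in $L^2(\RR)$, Schur's theorem shows that the linear map $\Sigma\mapsto\bfu\tr\Sigma$ preserves the order $\preceq$. Let $\Sigma$ be an invertible covariance matrix, let $\lambda>0$ be its least eigenvalue and let $\Lambda:=(\sum_{k,l}\Sigma_{kl}^2)^{1/2}$. Then $\lambda I\preceq\Sigma\preceq\Lambda I$, and $\bfu\tr I=\diag(\bfu)$, so
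\begin{equation}\label{sandwich}
\lambda\diag(\bfu)\;\preceq\;\bfu\tr\Sigma\;\preceq\;\Lambda\diag(\bfu)\,.
\end{equation}
In particular, $M:=\bfu\tr\Sigma$ is invertible for $\bfu\in(0,\infty)^n$. For such $\bfu$, and for $\bfmu\in\RR^n$ and $\bfs\in\Sph$, define
\begin{align*}
\fA(\bfs,\bfu)&:=\big(2\|\bfu\|^2+\|\bfu\tr\bfmu\|^2_{M^{-1}}\big)^{1/2}\,\|\bfs\|_{M^{-1}}\,,\\
\fD(\bfs,\bfu)&:=\|\bfs\|^n_{M^{-1}}\,|M|^{1/2}\,,\qquad
\fE(\bfs,\bfu):=\skal{\bfs}{\bfu\tr\bfmu}_{M^{-1}}\,.
\end{align*}
We drop the arguments when they are clear. The Cauchy-Schwarz inequality gives $|\fE|\le\fA$. The next theorem contains the other estimates we need (see Subsection~\ref{subsecmatrix} for a proof).

\begin{theorem}\label{thmmatrix}
Let $\bfmu\in\RR^n$, let $\Sigma$ be an invertible covariance matrix and let $\bfu$ range over $(0,\infty)^n$.\\[1mm]
(i)~For $\bfs\in\Sph$, $|\fE(\bfs,\bfu)|\le\|\bfmu\|/\lambda$.\\[1mm]
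(ii)~If $\bfmu\neq\bfnull$ and $\bfs\in\Sph$ is at distance less than $\lambda/\Lambda$ from $\bfmu/\|\bfmu\|$, then $\inf_\bfu\fE(\bfs,\bfu)>0$.\\[1mm]
(iii)~For fixed $\bfs\in\Sph_{**}$, $\;\fD\gtrsim1$, $\;\fA^2\gtrsim\|\bfu\|\,$ and $\,\fA/\fD\lesssim1+\|\bfu\|^{1/2}$.
\end{theorem}

\noindent{\bf Self-decomposability.}~A L\'evy process $\bfX$ in $\RR^n$ has exponent $\Psi$ if $\bfX(1)$ has characteristic function $e^\Psi$. It belongs to $SD^n$ if $\bfX(1)$ satisfies~\eqref{sd}, that is, if $\exp\{\Psi(\bftheta)-\Psi(c\bftheta)\}$ is a characteristic function for all $0<c<1$. This property is preserved by independent sums and, by L\'evy's continuity theorem, by limits in law. By~\cite[Theorem~15.10]{Sa99}, it holds if and only if the L\'evy measure has the form
\begin{equation}\label{polar}
\cX(A)=\int_\Sph\int_0^\infty\eins_A(r\bfs)\,k(\bfs,r)\,\frac{\rmd r}r\,\cS(\rmd\bfs)\,,
\end{equation}
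with a finite measure $\cS$ and a measurable $k\ge0$ that is nonincreasing in $r$. In particular, normal and gamma laws are $SD$.

\medskip\noindent{\bf Thorin subordinator.}~A \emph{Thorin measure} is a Borel measure $\cU$ on $[0,\infty)^n_*$ that integrates $(1+\ln^-\|\bfu\|)\wedge\|\bfu\|^{-1}$. Such a measure satisfies
\begin{equation}\label{thorin}
\int\big(1\wedge\|\bfu\|^{-1}\big)\,\cU(\rmd\bfu)<\infty\,,
\end{equation}
so it is finite on bounded sets. The corresponding \emph{Thorin subordinator} has a drift $\bfd\in[0,\infty)^n$ and the L\'evy measure
\[
\cT=\int\!\!\int_0^\infty\bfdelta_{v\bfu}\,e^{-v\|\bfu\|^2}\,\frac{\rmd v}v\,\cU(\rmd\bfu)\,.
\]

\noindent{\bf Weak variance generalised gamma convolutions.}~Let $\bfmu\in\RR^n$ and let $\Sigma$ be any covariance matrix. Weak subordination~\cite{BLM19} of the Brownian motion $BM^n(\bfmu,\Sigma)$ by this subordinator replaces each jump $\bft$ of the clock by a jump with law $\cN(\bft\tr\bfmu,\bft\tr\Sigma)$, and the drift $\bfd$ by an independent $BM^n(\bfd\tr\bfmu,\bfd\tr\Sigma)$. The result is denoted by $\bfX\sim WVGG^n(\bfd,\bfmu,\Sigma,\cU)$. Thus, its L\'evy measure on $\RR^n_*$ is
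\begin{equation}\label{levy}
\cX=\int\!\!\int_0^\infty\cN\big(v(\bfu\tr\bfmu),v(\bfu\tr\Sigma)\big)\,e^{-v\|\bfu\|^2}\,\frac{\rmd v}v\,\cU(\rmd\bfu)\,.
\end{equation}
By Frullani's integral (see also~\cite[Theorem~4.1]{BLM19}), its exponent is
\begin{align}
\Psi(\bftheta)&=\rmi\skal{\bfd\tr\bfmu}\bftheta-\tfrac12\|\bftheta\|^2_{\bfd\tr\Sigma}+\int\psi_\bfu(\bftheta)\,\cU(\rmd\bfu)\,,\label{exponent}\\
\psi_\bfu(\bftheta)&:=-\ln\Big\{1+\big(\tfrac12\|\bftheta\|^2_{\bfu\tr\Sigma}-\rmi\skal{\bfu\tr\bfmu}\bftheta\big)\big/\|\bfu\|^2\Big\}\,,\nonumber
\end{align}
where the integral converges absolutely. For $n=1$, this is ordinary subordination, and the class is also called $VGG^{1,1}$.

For $n\ge2$, $|\Sigma|\neq0$, $\bfs\in\Sph_{**}$ and $r>0$, put $c_n:=2/(2\pi)^{n/2}$ and
\begin{equation}\label{defH}
\fH_\bfs(r):=\int_{(0,\infty)^n}\fh(r,\bfu)\,\cU(\rmd\bfu)\,,\qquad
\fh(r,\bfu):=c_n\,\frac{e^{r\fE}\,\fK(r\fA)}{\fD}\,,
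\end{equation}
where
\begin{equation}\label{defK}
\fK(x):=2^{n/2-1}\int_0^\infty t^{n/2-1}e^{-t-x^2/(4t)}\,\rmd t\,,\qquad x\ge0\,.
\end{equation}
In terms of the modified Bessel function, $\fK(x)=x^{n/2}K_{n/2}(x)$ for $x>0$. The function $\fH$ plays the role of $k$ in~\eqref{polar} (see Subsection~\ref{subsecH} for a proof).

\begin{theorem}\label{thmH}
Let $\bfX\sim WVGG^n(\bfd,\bfmu,\Sigma,\cU)$ with $n\ge2$ and $|\Sigma|\neq0$.\\[1mm]
(i)~For Borel sets $A\subseteq\RR^n_{**}$,
\[
\cX(A)=\int_{\Sph_{**}}\int_0^\infty\eins_A(r\bfs)\,\fH_\bfs(r)\,\frac{\rmd r}r\,\rmd\bfs\,.
\]
(ii)~For $\bfs\in\Sph_{**}$, $\fH_\bfs$ is finite and continuous on $(0,\infty)$.\\[1mm]
(iii)~If $\bfs\in\Sph_{**}$ and $\int_{(0,\infty)^n}(\fA/\fD)\,\rmd\cU<\infty$, then $\fH_\bfs$ is continuously differentiable on $(0,\infty)$ and
\[
\partial_r\fH_\bfs(0+)=c_n2^{n/2-1}\Gamma(n/2)\int_{(0,\infty)^n}(\fE/\fD)\,\rmd\cU\,.
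\]
\end{theorem}

\noindent{\bf Generalised variance gamma convolutions.}~For $b>0$, the \emph{variance gamma process} $VG^n(b,\bfmu,\Sigma)$ has exponent
\begin{equation}\label{vg}
-b\ln\Big\{1+\big(\tfrac12\|\bftheta\|^2_\Sigma-\rmi\skal\bfmu\bftheta\big)\big/b\Big\}\,.
\end{equation}
The subscript $\bfnull$ on a class indicates that $\bfmu=\bfnull$. The closure of $VG^n_\bfnull$ under convolution and convergence in law is $GVGC^n_\bfnull$. Adding an independent Brownian motion gives the class $BM^n+GVGC^n_\bfnull$.

\section{Main Results}\label{secmain}
\noindent{\bf Sufficient conditions.}~The first result is~\cite[Theorem~3.1]{BLM20} (see Subsection~\ref{subsecsuff} for a proof).

\begin{theorem}\label{thmsuff}
In dimension one, $VG^1\subseteq VGG^{1,1}=WVGG^1\subseteq SD^1$. For $n\ge2$,
\[
WVGG^n_\bfnull\;\subseteq\;BM^n+GVGC^n_\bfnull\;\subseteq\;SD^n\,.
\]
\end{theorem}

\noindent{\bf Necessary conditions.}~The second result is~\cite[Theorem~3.2]{BLM20}, with the new condition~(v$^*$) inserted into the chain (see Subsection~\ref{subsecnec} for a proof). We say that a statement holds \emph{on a nonnull set of directions} if it holds for all $\bfs$ in some Borel set $\BB\subseteq\Sph_{**}$ of positive surface measure.

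\begin{theorem}\label{thmnec}
Let $\bfX\sim WVGG^n(\bfd,\bfmu,\Sigma,\cU)$ with $n\ge2$ and $|\Sigma|\neq0$. Each of the conditions below implies those listed before it.\\[1mm]
(i)~$\bfX$ is not self-decomposable.\\[1mm]
(ii)~On a nonnull set of directions, $\fH_\bfs$ is strictly increasing at some point of $(0,\infty)$.\\[1mm]
(iii)~On a nonnull set of directions, the limit $\partial_r\fH_\bfs(0+)$ exists and is strictly positive.\\[1mm]
(iv)~On a nonnull set of directions, both
\begin{equation}\label{intA}
\int_{(0,\infty)^n}\frac{\fA(\bfs,\bfu)}{\fD(\bfs,\bfu)}\,\cU(\rmd\bfu)<\infty
\end{equation}
and
\begin{equation}\label{intE}
\int_{(0,\infty)^n}\frac{\fE(\bfs,\bfu)}{\fD(\bfs,\bfu)}\,\cU(\rmd\bfu)>0\,.
\end{equation}
(v$^*$)~$\bfmu\neq\bfnull$ and $0<\int_{(0,\infty)^n}\|\bfu\|^{1/2}\,\cU(\rmd\bfu)<\infty$.\\[1mm]
(v)~$\bfmu\neq\bfnull$ and
\[
0<\int_{(0,\infty)^n}\big(1+\|\bfu\|^{1/2}\big)\Big(\frac{\|\bfu\|^n}{\prod\bfu}\Big)^{1/2}\,\cU(\rmd\bfu)<\infty\,.
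\]
(vi)~$\bfmu\neq\bfnull$, and the restriction of $\cU$ to $(0,\infty)^n$ is $\sum_{k=1}^m\int\bfdelta_{v\bfu_k}\,\cU_k(\rmd v)$, where $m\ge1$, $\bfu_k\in(0,\infty)^n$ and the $\cU_k$ are univariate Thorin measures with $0<\int v^{1/2}\,\cU_k(\rmd v)<\infty$.\\[1mm]
(vii)~$\bfmu\neq\bfnull$, $\cU$ has finite support and $\cU((0,\infty)^n)>0$.
\end{theorem}

In~\cite[Proposition~3.1]{BLM20}, condition~\eqref{intA} is characterised for three special types of Thorin measure, and the general case is left open. Our estimates decide it (see Subsection~\ref{subsecequiv} for a proof). This is not needed for the two theorems above.

\begin{proposition}\label{propequiv}
In the setting of Theorem~\ref{thmnec}, put
\[
\omega(\bfu):=\|\bfu\|\Big(\frac{\umin^{n-1}}{\prod\bfu}\Big)^{1/2}\,,\qquad
J:=\int_{(0,\infty)^n}\omega\,\rmd\cU\,.
\]
For each $\bfs\in\Sph_{**}$, \eqref{intA} is equivalent to $J<\infty$. Condition~(iv) is equivalent to $\bfmu\neq\bfnull$ and $0<J<\infty$, and for $n=2$ it is equivalent to~(v$^*$).
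\end{proposition}

\section{Examples}\label{secex}
\noindent{\bf Thorin measures with bounded support.}~Let $n\ge2$ and $|\Sigma|\neq0$. If $\cU$ has bounded support and charges $(0,\infty)^n$, then Theorems~\ref{thmsuff} and~\ref{thmnec}(v$^*$) show that $\bfX$ is self-decomposable if and only if $\bfmu=\bfnull$. This covers the weak variance alpha-gamma process, whose Thorin measure has finite support. It also covers both measures on the unit circle in~\cite[Section~4]{BLM20}, one of which violates~(v) and is treated there by a separate calculation.

\medskip\noindent{\bf The order $\boldsymbol{1/2}$ is sharp.}~The following is a variant, with finite Thorin measure, of the example in~\cite[Proposition~4.1]{BLM20}. Take $n=3$, $\Sigma=I$, $g:=\|\bfmu\|>0$ and $\bfe:=(1,1,1)$. Let $\cU$ be the image of the measure $a^{-2}\rmd a$ on $(g,\infty)$ under $a\mapsto\bfu=(a^2-g^2)\bfe/6$. This is a Thorin measure, and $\int\|\bfu\|^p\,\cU(\rmd\bfu)<\infty$ for all $0\le p<1/2$. Here $\fA=a$, $\fD=1$, $\fE=\skal\bfs\bfmu$ and $\fK(x)=(\pi/2)^{1/2}(1+x)e^{-x}$. As $(1+ra)e^{-ra}a^{-2}=-\partial_a(e^{-ra}/a)$, we obtain
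\[
\fH_\bfs(r)=c_3(\pi/2)^{1/2}g^{-1}\exp\{-r(g-\skal\bfs\bfmu)\}\,,
\]
which is nonincreasing in $r$. By~\eqref{levy}, $\cX$ is concentrated on $\RR^3_{**}$. Hence~\eqref{polar} holds, and $\bfX$ is self-decomposable although $\bfmu\neq\bfnull$.

\section{Proofs}\label{secproofs}
\subsection{Proof of Theorem~\ref{thmmatrix}}\label{subsecmatrix}
Write $M:=\bfu\tr\Sigma$, $\Delta:=\diag(\bfu)$ and $\bfu^2:=(u_1^2,\dots,u_n^2)$.

\medskip\noindent{\bf (i) and (ii).}~The matrix $W:=M\Delta^{-1}$ has entries $W_{kl}=\Sigma_{kl}(u_k\wedge u_l)/u_l$. Since
\[
\frac{u_k\wedge u_l}{u_l}+\frac{u_k\wedge u_l}{u_k}=1+\frac{u_k^2\wedge u_l^2}{u_ku_l}\,,
\]
applying~\eqref{sandwich} to $\bfu^2$ gives
\begin{equation}\label{key}
W+W'\;=\;\Sigma+\Delta^{-1}(\bfu^2\tr\Sigma)\Delta^{-1}\;\succeq\;2\lambda I\,.
\end{equation}
Put $\bfy:=\bfmu\Delta M^{-1}$, so that $\fE(\bfs,\bfu)=\skal\bfs\bfy$ and $\bfmu=\bfy W$. From~\eqref{key} and from $|W_{kl}|\le|\Sigma_{kl}|$, respectively, we get
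\[
\skal\bfmu\bfy=\bfy W\bfy'\ge\lambda\|\bfy\|^2\,,\qquad\|\bfmu\|\le\Lambda\|\bfy\|\,.
\]
The first inequality yields $\|\bfy\|\le\|\bfmu\|/\lambda$, which proves~(i). If $\bfmu\neq\bfnull$ and $\varepsilon:=\big\|\bfs-\bfmu/\|\bfmu\|\big\|<\lambda/\Lambda$, the two inequalities together yield~(ii):
\[
\skal\bfs\bfy\;\ge\;\|\bfy\|\Big(\lambda\frac{\|\bfy\|}{\|\bfmu\|}-\varepsilon\Big)\;\ge\;\frac{\|\bfmu\|}\Lambda\Big(\frac\lambda\Lambda-\varepsilon\Big)\;>\;0\,.
\]

\noindent{\bf (iii).}~By~\eqref{sandwich}, $|M|\asymp\prod\bfu$ and $\|\bfx\|^2_{M^{-1}}\asymp\sum_kx_k^2/u_k$, uniformly in $\bfx$. Thus $\|\bfu\tr\bfmu\|^2_{M^{-1}}\lesssim\|\bfu\|$ and, because no coordinate of $\bfs$ vanishes, $\|\bfs\|^2_{M^{-1}}\asymp1/\umin$. Therefore
\begin{equation}\label{size}
\frac{\|\bfu\|^2}{\umin}\;\lesssim\;\fA^2\;\lesssim\;\frac{\|\bfu\|(1+\|\bfu\|)}{\umin}\,,\qquad
\fD^2\;\asymp\;\frac{\prod\bfu}{\umin^n}\;\gtrsim\;\frac{\|\bfu\|}{\umin}\,,
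\end{equation}
where the last step uses $\prod\bfu\ge\umin^{n-1}\max_ku_k$. All three claims follow, as $\|\bfu\|\ge\umin$.\halmos

\begin{remark}
Part~(ii) is the uniform strict positivity of~\cite[Theorem~2.1]{BLM20}. The single line~\eqref{key} replaces Lemmas~5.1--5.4 of that paper. Since the lower bound $2\lambda I$ does not depend on $\bfu$, no analysis at the boundary of the orthant is needed.
\end{remark}

\subsection{Proof of Theorem~\ref{thmH}}\label{subsecH}
\noindent{\bf (i).}~If $u_k=0$ for some $k$, the normal law in~\eqref{levy} is carried by $\{x_k=0\}$ and does not charge $\RR^n_{**}$. For $\bfu\in(0,\infty)^n$, put $q:=\|\bfs\|_{M^{-1}}$. Expanding the square in the normal density shows that the inner integral in~\eqref{levy} has Lebesgue density
\[
\int_0^\infty\frac1{(2\pi v)^{n/2}|M|^{1/2}}\exp\Big\{r\fE-\frac{r^2q^2}{2v}-\frac{v\fA^2}{2q^2}\Big\}\,\frac{\rmd v}v
\]
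at the point $r\bfs$. The substitution $t=r^2q^2/(2v)$ turns this into $r^{-n}\fh(r,\bfu)$. Now integrate against $\cU$ and pass to polar coordinates, using Tonelli's theorem.

\medskip\noindent{\bf (ii).}~Inserting $e^{-z}\le1\wedge z^{-1}$, $z=x^2/(4t)$, into~\eqref{defK} shows that $\fK(x)\le C(1\wedge x^{-2})$. By Theorem~\ref{thmmatrix}(i) and~(iii), $\fh(r,\bfu)\lesssim1\wedge\|\bfu\|^{-1}$, uniformly for $r$ in a compact subset of $(0,\infty)$. The claim follows from~\eqref{thorin} and dominated convergence.

\medskip\noindent{\bf (iii).}~We have $|\partial_xe^{-x^2/(4t)}|\le t^{-1/2}$, and $t^{(n-3)/2}e^{-t}$ is integrable on $(0,\infty)$ because $n\ge2$. Differentiating under the integral in~\eqref{defK}, we see that $\fK$ has a bounded continuous derivative $\dot\fK$ on $[0,\infty)$ with $\dot\fK(0)=0$. Hence
\[
\partial_r\fh(r,\bfu)=c_n\,e^{r\fE}\big\{\fE\,\fK(r\fA)+\fA\,\dot\fK(r\fA)\big\}\big/\fD\,.
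\]
As $\fE$ is bounded and $|\fE|\le\fA$, we have $|\partial_r\fh|\lesssim\fA/\fD$, uniformly for $r$ in a bounded interval. Dominated convergence allows us to differentiate~\eqref{defH} under the integral and then to let $r\searrow0$. The limit of the integrand is $c_n\fK(0)\fE/\fD$, and $\fK(0)=2^{n/2-1}\Gamma(n/2)$.\halmos

\subsection{Proof of Theorem~\ref{thmsuff}}\label{subsecsuff}
\noindent\emph{Variance gamma processes.}~If $n=1$, the expression in braces in~\eqref{vg} factors as $(1-\rmi p\theta)(1+\rmi q\theta)$ with $p,q\ge0$. So the law at time one is that of $pG_1-qG_2$ for independent gamma variables $G_1,G_2$, and it is $SD$.

If $\bfmu=\bfnull$, the law at time one is that of $G^{1/2}\bfN$, where $G$ is gamma and $\bfN\sim\cN(\bfnull,\Sigma)$ is independent of $G$. Given $0<c<1$, write $G\eqd c^2G+R$ with $R$ independent of $G$. Here $R\ge0$, since $G\ge0$ takes arbitrarily small values. Let $\widetilde\bfN$ be a copy of $\bfN$, with all four variables independent. Conditioning on $(G,R)$ gives $G^{1/2}\bfN\eqd cG^{1/2}\bfN+R^{1/2}\widetilde\bfN$. Thus $VG^n_\bfnull\subseteq SD^n$, and the closure properties of $SD^n$ give $BM^n+GVGC^n_\bfnull\subseteq SD^n$.

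\medskip\noindent\emph{Approximation.}~Let $\bfX\sim WVGG^n(\bfd,\bfmu,\Sigma,\cU)$. For $b>0$, $b\psi_\bfu$ is the variance gamma exponent~\eqref{vg} with parameters $b$, $b(\bfu\tr\bfmu)/\|\bfu\|^2$ and $b(\bfu\tr\Sigma)/\|\bfu\|^2$. The set $C_j:=\{\bfu\in[0,\infty)^n:1/j\le\|\bfu\|\le j\}$ is compact and has finite $\cU$-measure, and $\psi_\bfu(\bftheta)$ is jointly continuous. So there is a finite Riemann sum $\sum_kb_k\psi_{\bfu_k}(\bftheta)$ within $1/j$ of $\int_{C_j}\psi_\bfu(\bftheta)\,\cU(\rmd\bfu)$ for all $\|\bftheta\|\le j$. As $j\to\infty$, these sums converge pointwise to the integral in~\eqref{exponent}.

Consequently, $\bfX$ is in law the independent sum of a Brownian motion and a limit of finite convolutions of variance gamma processes. If $\bfmu=\bfnull$, these lie in $VG^n_\bfnull$, so $\bfX\sim BM^n+GVGC^n_\bfnull$. If $n=1$, they are $SD$ for every drift, and hence so is $\bfX$. Finally, $VG^1\subseteq WVGG^1$ is the case $d=0$, $\cU=b\bfdelta_b$.\halmos

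\subsection{Proof of Theorem~\ref{thmnec}}\label{subsecnec}
\noindent{\bf (ii)$\Rightarrow$(i).}~Suppose that $\bfX$ is self-decomposable. By~\eqref{polar}, $\cX(cA)\le\cX(A)$ for all $c>1$ and all Borel sets $A\subseteq\RR^n_{**}$. As $\cX$ is $\sigma$-finite, Theorem~\ref{thmH}(i) shows that, for each $c>1$, $\fH_\bfs(cr)\le\fH_\bfs(r)$ for almost all $(\bfs,r)$. By Fubini's theorem, for almost every $\bfs$ this inequality holds for all rational $c>1$ and almost all $r$. For such $\bfs$, the function $\fH_\bfs$ is nonincreasing, since it is continuous by Theorem~\ref{thmH}(ii). So~(ii) fails.

\medskip\noindent{\bf (iii)$\Rightarrow$(ii).}~The derivative is strictly positive on some interval $(0,\delta)$.

\medskip\noindent{\bf (iv)$\Rightarrow$(iii).}~Apply Theorem~\ref{thmH}(iii).

\medskip\noindent{\bf (v$^*$)$\Rightarrow$(iv).}~Since $\cU$ is finite on the unit ball, $1+\|\bfu\|^{1/2}$ is $\cU$-integrable over $(0,\infty)^n$. By Theorem~\ref{thmmatrix}(iii), \eqref{intA} holds for all $\bfs\in\Sph_{**}$. The set
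\[
\BB:=\big\{\bfs\in\Sph_{**}:\big\|\bfs-\bfmu/\|\bfmu\|\big\|<\lambda/\Lambda\big\}
\]
is a spherical cap with a null set removed, so it has positive surface measure. For $\bfs\in\BB$, the integrand in~\eqref{intE} is strictly positive by Theorem~\ref{thmmatrix}(ii). As $\cU((0,\infty)^n)>0$, \eqref{intE} follows.

\medskip\noindent{\bf (v)$\Rightarrow$(v$^*$).}~Use $\prod\bfu\le\|\bfu\|^n$ for finiteness. In both conditions, positivity of the integral just means $\cU((0,\infty)^n)>0$.

\medskip\noindent{\bf (vi)$\Rightarrow$(v).}~The ratio $\|\bfu\|^n/\prod\bfu$ is constant on each of the $m$ rays, and each $\cU_k$ is nonzero and integrates $1+v^{1/2}$, being finite on $(0,1]$.

\medskip\noindent{\bf (vii)$\Rightarrow$(vi).}~Let $\bfu_1,\dots,\bfu_m$ be the atoms of $\cU$ in $(0,\infty)^n$, and take $\cU_k:=\cU(\{\bfu_k\})\bfdelta_1$.\halmos

\subsection{Proof of Proposition~\ref{propequiv}}\label{subsecequiv}
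By~\eqref{size}, $\fA/\fD\asymp\omega$ on $\{\|\bfu\|\ge1\}$. On $\{\|\bfu\|<1\}$, both functions are bounded and $\cU$ is finite. So~\eqref{intA} is equivalent to $J<\infty$. Next, \eqref{intE} forces $\bfmu\neq\bfnull$ and $J>0$. Conversely, if $\bfmu\neq\bfnull$ and $0<J<\infty$, then~\eqref{intE} holds on the set $\BB$ above, by the same argument. For $n=2$, $\omega(\bfu)=\|\bfu\|/(u_1\vee u_2)^{1/2}\asymp\|\bfu\|^{1/2}$.\halmos

\begin{thebibliography}{99}
\bibitem{BPS01} O.E.~Barndorff-Nielsen, J.~Pedersen and K.~Sato. Multivariate subordination, self-decomposability and stability. \emph{Adv. Appl. Probab.} 33 (2001), 160--187.

\bibitem{Bh11} R.~Bhatia. Min matrices and mean matrices. \emph{Math. Intelligencer} 33(2) (2011), 22--28.

\bibitem{BLM19} B.~Buchmann, K.W.~Lu and D.B.~Madan. Weak subordination of multivariate L\'evy processes and variance generalised gamma convolutions. \emph{Bernoulli} 25 (2019), 742--770.

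\bibitem{BLM20} B.~Buchmann, K.W.~Lu and D.B.~Madan. Self-decomposability of weak variance generalised gamma convolutions. \emph{Stochastic Process. Appl.} 130 (2020), 630--655. Numbering follows arXiv:1712.03640.

\bibitem{Gr07} B.~Grigelionis. On subordinated multivariate Gaussian L\'evy processes. \emph{Acta Appl. Math.} 96 (2007), 233--246.

\bibitem{Ha79} C.~Halgreen. Self-decomposability of the generalized inverse Gaussian and hyperbolic distributions. \emph{Z. Wahrsch. Verw. Gebiete} 47 (1979), 13--17.

\bibitem{HJ13} R.A.~Horn and C.R.~Johnson. \emph{Matrix Analysis}, 2nd edition. Cambridge University Press, 2013.

\bibitem{Lu18} K.W.~Lu. \emph{Weak Subordination of Multivariate L\'evy Processes}. PhD thesis, Australian National University, 2018.

\bibitem{SS10} T.~Sapatinas and D.N.~Shanbhag. Moment properties of multivariate infinitely divisible laws and criteria for self-decomposability. arXiv:0909.5289, 2009.

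\bibitem{Sa99} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Ta89} K.~Takano. On mixtures of the normal distribution by the generalized gamma convolutions. \emph{Bull. Fac. Sci. Ibaraki Univ. Ser. A} 21 (1989), 29--41.

\bibitem{Th77} O.~Thorin. On the infinite divisibility of the lognormal distribution. \emph{Scand. Actuar. J.} (1977), 121--148.
\end{thebibliography}

\end{document}
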